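\documentclass[reqno]{amsart}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\cite}{\citet}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Sibuya Limit for the Voter Model]{A Short Proof of the Sibuya Limit for the Voter Model on Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasi-stationary distribution (QSD) of the voter model on a complete bipartite graph with one side fixed and the other growing. Ben-Ari, Panzo, Speegle and VandenBerg showed that, in the limit, the small side is unanimous and the number of dissenters on the large side has a Sibuya distribution. We prove their theorem by evaluating the equation that defines the QSD at four test functions. The proof needs neither coalescing random walks nor a subsequence argument, and it comes with an explicit error bound.
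\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the discrete-time \emph{voter model}, every vertex of a graph holds the opinion $0$ or $1$, and at each step a uniformly chosen vertex copies a uniformly chosen neighbor. See \cite{Liggett} for background. On a finite connected graph the process is eventually absorbed at \emph{consensus}. A \emph{quasi-stationary distribution} (QSD) is a law that the process preserves when conditioned on not having been absorbed.

Our graph is the complete bipartite graph $K_{n,m}$, with sides $L$ and $S$ of sizes $n$ and $m$. Its consensus time was studied by \cite{SAR}, and \cite{BPSV} found the limit of its QSD as $n\to\infty$. That result was extended to multipartite graphs by \cite{Capannoli}, and \cite{Allard} treated the related invasion model. The purpose of this note is to give a short, self-contained proof of the theorem of \cite{BPSV}.

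The limit involves the distribution $\mathrm{Sib}(\gamma)$ of \cite{Sibuya}, whose mass function for $\gamma\in(0,1]$ is
\begin{equation}\label{eq:sibuya}
f_\gamma(j)=\frac{\gamma}{j!}\prod_{i=1}^{j-1}(i-\gamma)=\frac{\gamma}{j}\,s_\gamma(j),
\qquad s_\gamma(j)=\prod_{i=1}^{j-1}\Bigl(1-\frac{\gamma}{i}\Bigr),\qquad j\ge1 .
\end{equation}
Since $f_\gamma(j)=s_\gamma(j)-s_\gamma(j+1)$ and $s_\gamma(j)\to0$, the total mass is $1$. The second form says that $\mathrm{Sib}(\gamma)$ is the law with hazard rate $\gamma/j$ at $j$, a known description for which we refer to \cite{KP}.

When $S$ is unanimous, let $C_n$ be its opinion and let $D_n$ be the number of vertices of $L$ holding the other opinion. Otherwise define $C_n$ and $D_n$ arbitrarily.

\begin{thm}[\citealp{BPSV}]\label{th:main}
Fix $m\ge1$ and set
$$\gamma_m=2\left(1-\sqrt{1-\frac1{2m}}\right).$$
Under the QSD of the voter model on $K_{n,m}$, the following hold as $n\to\infty$.
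\begin{enumerate}
\item The probability that $S$ is unanimous tends to $1$.
\item The pair $(C_n,D_n)$ converges in distribution to $(C,D)$, where $C$ is uniform on $\{0,1\}$, $D\sim\mathrm{Sib}(\gamma_m)$, and $C$ and $D$ are independent.
\end{enumerate}
\end{thm}

A unanimous $S$ leaves exactly $mD_n$ edges whose endpoints disagree, so their corollary follows as well.

\begin{cor}
Under the QSD, the number of edges whose endpoints disagree converges in distribution to $mD$.
\end{cor}

The original proof constructs a discrete-time duality with coalescing random walks, shows that the consensus and meeting times have the same rate of decay, and computes that rate from the transition matrix of two walks. It then relates the rate to the masses of the states next to consensus, shows by a subsequence argument that certain other masses vanish, and passes to the limit in a recursion. We replace these steps by a single identity, \eqref{eq:key} below. Applied to two quadratic polynomials, it gives the rate of decay. Applied to an indicator, it gives the Sibuya hazard rate up to an error, and applied to a truncated linear function, it bounds the error.

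The reduction to opinion counts and the use of symmetry are taken from \cite{BPSV}. The identity \eqref{eq:key} is the classical fact that a QSD is stationary for the chain restarted from it upon absorption, see \cite{DS} and \cite{FKMP}. Balancing the flow across a cut is the usual way to treat birth-and-death chains, whose QSDs are described in \cite{Cavender} and \cite{vanDoorn}. Our contribution is the choice of test functions.

Section \ref{sec:QSD} recalls what we need about QSDs, and Section \ref{sec:voter} derives the identity. Section \ref{sec:main} applies it and concludes with the proof of Theorem \ref{th:main}.

\section{Quasi-Stationary Distributions}\label{sec:QSD}

Let $(Y_t)$ be a finite Markov chain with transition matrix $P$, and let $\tau$ be the hitting time of its set $\Delta$ of absorbing states. A probability measure $\mu$ with $\mu(\Delta)=0$ is a QSD if, when $Y_0\sim\mu$, the law of $Y_t$ given $\tau>t$ is $\mu$ for every $t$. By the Markov property, this is equivalent to
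\begin{equation}\label{eq:QSD}
\mu P(i)=\lambda\,\mu(i)\quad\text{for all }i\notin\Delta,
\end{equation}
for some $\lambda\in(0,1]$. In that case $\tau>t$ has probability $\lambda^t$.

The only outside result we use is the Perron--Frobenius theorem, in the form of \cite[Theorem 8.4.4]{HJ}.

\begin{thm}\label{th:PF}
The spectral radius of an irreducible nonnegative matrix of order at least $2$ is positive. It is a simple eigenvalue, and it has strictly positive left and right eigenvectors.
\end{thm}

In particular, exactly one probability vector is a left eigenvector of such a matrix. Indeed, pairing it with the positive right eigenvector shows that its eigenvalue is the spectral radius.

\section{Voter Model on Complete Bipartite Graphs}\label{sec:voter}

From now on $n\ge2$ and $m\ge1$. Let $k$ and $h$ be the numbers of vertices with opinion $1$ in $L$ and in $S$, and put $x=k/n$ and $y=h/m$. The pair $(k,h)$ is a Markov chain on $\{0,\dots,n\}\times\{0,\dots,m\}$ with absorbing set $\Delta=\{(0,0),(n,m)\}$. Write $P$ for its transition matrix and $Q=(n+m)(P-I)$. The rows of $Q$ sum to zero, and its off-diagonal entries, which we call rates, are
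\begin{equation}\label{eq:rates}
\begin{aligned}
k\to k+1&:\ \ n(1-x)y, &\qquad h\to h+1&:\ \ m(1-y)x,\\
k\to k-1&:\ \ nx(1-y), &\qquad h\to h-1&:\ \ my(1-x).
\end{aligned}
\end{equation}
Any QSD of the voter model projects to a QSD of this chain. Conversely, a QSD of this chain lifts to one of the voter model by spreading the mass of $(k,h)$ evenly over the configurations with those counts. As Theorem \ref{th:main} concerns only the counts, we work with the chain $(k,h)$.

\begin{prop}\label{pr:key}
The chain $(k,h)$ has a unique QSD $\mu=\mu_{n,m}$, and $\mu(k,h)=\mu(n-k,m-h)$. Let $\lambda$ be its eigenvalue, let $\gamma=(n+m)(1-\lambda)\ge0$, and let $E$ denote expectation under $\mu$. Then every function $g$ of $(k,h)$ satisfies
\begin{equation}\label{eq:key}
E[Qg]=\gamma\left(\frac{g(0,0)+g(n,m)}{2}-E[g]\right).
\end{equation}
\end{prop}

\begin{proof}
A vertex that has just been updated agrees with a neighbor, so no step ends at $(n,0)$ or $(0,m)$. By \eqref{eq:QSD}, a QSD therefore vanishes at all four corners of the state space. The restriction of $P$ to the other states is irreducible. Indeed, when $0<k<n$, the coordinate $h$ can move either way, while $k$ can rise if $h=m$ and fall if $h=0$. Also, for $0<h<m$, steps are possible in both directions between $(0,h)$ and $(1,h)$, and between $(n,h)$ and $(n-1,h)$. Theorem \ref{th:PF} now gives existence and uniqueness.

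Exchanging the two opinions preserves $P$, so by uniqueness it preserves $\mu$. Thus the mass $1-\lambda$ that $\mu P$ puts on $\Delta$ is split equally:
$$\mu P=\lambda\mu+\frac{1-\lambda}{2}\bigl(\delta_{(0,0)}+\delta_{(n,m)}\bigr).$$
Subtract $\mu$, multiply by $n+m$ and integrate $g$ to get \eqref{eq:key}.
\end{proof}

\section{Time to Absorption and Number of Dissenters}\label{sec:main}

The first two test functions determine $\gamma$. The formula is Proposition 5.1 of \cite{BPSV}, and the quadratics below play the role of their pair of random walks.

\begin{prop}\label{pr:gamma}
We have $\displaystyle\gamma=2\left(1-\sqrt{1-\frac1{2n}-\frac1{2m}}\right)$. In particular, $0<\gamma\le1$, and $\gamma\to\gamma_m$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $u=x(1-y)+y(1-x)$ and $v=(x-y)^2$. By \eqref{eq:rates}, $x$ jumps by $\pm1/n$ at total rate $nu$ with drift $y-x$, and $y$ jumps by $\pm1/m$ at total rate $mu$ with drift $x-y$. Hence, for a quadratic polynomial $g(x,y)$, Taylor's formula gives exactly
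$$Qg=(y-x)(g_x-g_y)+\frac u2\Bigl(\frac{g_{xx}}{n}+\frac{g_{yy}}{m}\Bigr).$$
(This operator appears as a diffusion approximation in \citealp[Section IV.A]{SAR}.) In particular,
$$Qu=-2v,\qquad Qv=-4v+\Bigl(\frac1n+\frac1m\Bigr)u .$$
Both $u$ and $v$ vanish on $\Delta$, so \eqref{eq:key} yields
$$\gamma E[u]=2E[v],\qquad (4-\gamma)E[v]=\Bigl(\frac1n+\frac1m\Bigr)E[u].$$
As $u>0$ off $\Delta$, we have $E[u]>0$, and therefore $\gamma(4-\gamma)=2/n+2/m$. Finally, $u-v=x(1-x)+y(1-y)\ge0$, so $\gamma=2E[v]/E[u]\le2$. Thus $\gamma$ is the smaller root, as claimed.
\end{proof}

For $1\le j\le n$ put
$$p_j=2\mu(j,0),\qquad t_j=1-\sum_{i=1}^{j-1}p_i .$$
By symmetry, $p_j$ is the probability that $S$ is unanimous and exactly $j$ vertices of $L$ dissent. The other two test functions show that the hazard rate $p_j/t_j$ is essentially $\gamma/j$.

\begin{lem}\label{lem:hazard}
For $1\le j\le n$ we have $\displaystyle\Bigl|p_j-\frac\gamma j\,t_j\Bigr|\le\frac{4m}{n}$.
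\end{lem}

\begin{proof}
Let $A=\{k<j,\ h=0\}$ and $B=\{k<j,\ h=1\}$. The chain can enter $A$ only from $(j,0)$ or from $B$, and it can leave $A$ only by raising $h$. By \eqref{eq:rates},
$$Q\one_A=j\one_{\{(j,0)\}}+(1-x)\one_B-mx\one_A .$$
For $g=\one_A$, the right-hand side of \eqref{eq:key} is $\gamma\bigl(\frac12-\mu(A)\bigr)=\frac12\gamma t_j$. Hence
\begin{equation}\label{eq:cut}
\tfrac12\bigl(jp_j-\gamma t_j\bigr)=E[mx\one_A]-E[(1-x)\one_B].
\end{equation}
It suffices to show that both expectations lie in $[0,2mj/n]$. For the first this is clear, since $x<j/n$ on $A$. For the second take $g=\min(k,j)$. As $y=1/m$ on $B$,
$$Qg=n(1-x)y\,\one_{\{k<j\}}-k(1-y)\,\one_{\{k\le j\}}\ \ge\ \frac nm(1-x)\one_B-j .$$
On the other hand, \eqref{eq:key} gives $E[Qg]=\gamma\bigl(j/2-E[g]\bigr)\le j$. Together these give $0\le E[(1-x)\one_B]\le2mj/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
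Let $n\to\infty$ with $m$ fixed. We show by induction on $j$ that $t_j\to s_{\gamma_m}(j)$ and $p_j\to f_{\gamma_m}(j)$. To start, $t_1=1=s_{\gamma_m}(1)$. If $t_j\to s_{\gamma_m}(j)$, then Proposition \ref{pr:gamma}, Lemma \ref{lem:hazard} and \eqref{eq:sibuya} give
$$p_j\to\frac{\gamma_m}{j}\,s_{\gamma_m}(j)=f_{\gamma_m}(j),\qquad t_{j+1}=t_j-p_j\to s_{\gamma_m}(j+1).$$
Consequently, for every $j\ge1$,
$$\mu_{n,m}(j,0)=\mu_{n,m}(n-j,m)\to\tfrac12f_{\gamma_m}(j).$$
These are the probabilities that $S$ is unanimous with $(C_n,D_n)=(0,j)$ and $(C_n,D_n)=(1,j)$, respectively. The events are disjoint and the limits sum to $1$, so both assertions of the theorem follow.
\end{proof}

\begin{rem}
The same induction gives an error bound for finite $n$. For $j<n$, Lemma \ref{lem:hazard} implies
$$|t_{j+1}-s_\gamma(j+1)|\le\Bigl(1-\frac\gamma j\Bigr)|t_j-s_\gamma(j)|+\frac{4m}n,$$
so $|t_j-s_\gamma(j)|\le4m(j-1)/n$ for all $j\le n$. Using the lemma once more, with $\gamma\le1$ as in Proposition \ref{pr:gamma}, we obtain
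$$\max_{1\le j\le n}\bigl|\mu_{n,m}(j,0)-\tfrac12f_\gamma(j)\bigr|\le\frac{4m}{n}.$$
\end{rem}

\end{document}
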